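\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\title{A sharp refinement of the Ehlich--Wojtas bound and\\
maximal determinants of orders $2k^2+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $n\equiv2\pmod4$, the Ehlich--Wojtas bound on the determinant of a $\pm1$ matrix of order $n$ can be attained only when $n-1$ is a sum of two squares. We prove that at every other sufficiently large order in this residue class the determinant is at most $2(n-2)^{n/2}$. Equality requires a specific bordered form and forces $n-2$ to be a sum of two squares. We also construct a matrix with this determinant at order $2k^2+2$ from any real or quaternary Hadamard matrix of even order $k$. Together these results determine the maximal determinant exactly at the orders $2(q+1)^2+2$ for almost all primes $q$, including all large primes $q\equiv4,7\pmod9$. To our knowledge, this is the first infinite family of orders at which the maximal determinant is known and is smaller than the classical bound. Barba's bound is also improved at all large orders where it is not an integer. The proofs use no computation; the threshold on the order is not made explicit.
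\end{abstract}

\section{Introduction}
Let $D(n)$ be the largest determinant of a $\pm1$ matrix of order $n$. When $n\equiv2\pmod4$, Ehlich \cite{Eh64} and Wojtas \cite{Wo64} proved that
\begin{equation}\label{eq:EW}
 D(n)\le 2(n-1)(n-2)^{n/2-1}.
\end{equation}
Equality requires $n-1$ to be a sum of two squares. It holds at the orders $2(q^2+q+1)$ for prime powers $q$ \cite{KKS91}, at the orders $2(2q^2+2q+1)$ for odd prime powers $q$ \cite{Wh90}, and at individual orders found by search. Georgiou and Stylianou \cite{GS26} recently added order $198$ to this list.

Sums of two squares have density zero, so constructions of this kind leave $D(n)$ undetermined for almost all $n\equiv2\pmod4$. The bounds of Barba \cite{Ba33} and Ehlich for odd orders have the same limitation; see the survey \cite{BEHO21}. Where the classical bound fails, maximal determinants have been established one order at a time, by listing candidate Gram matrices and testing whether they factor \cite{Or05,BOOZ11,CKF18}. We address these orders in general.

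Our main result, Theorem~\ref{thm:bound}, is that for all sufficiently large $n\equiv2\pmod4$,
\begin{equation}\label{eq:new}
 D(n)\le 2(n-2)^{n/2}\qquad\text{if $n-1$ is not a sum of two squares.}
\end{equation}
Thus the factor $n-1$ in \eqref{eq:EW} is replaced by $n-2$. No further improvement is possible in general. If $k$ is a large order of a real or quaternary Hadamard matrix and $2k^2+1$ is not a sum of two squares, then Theorem~\ref{thm:exact} gives
\[
 D(2k^2+2)=2\,(2k^2)^{k^2+1}.
\]
Paley's matrices show that these hypotheses hold infinitely often. Up to any large limit they supply asymptotically as many orders as the series of \cite{KKS91}. We know of no earlier infinite family of exact maximal determinants below the classical bounds, in any residue class. At the smallest order satisfying its arithmetic condition, the right side of \eqref{eq:new} is $2\cdot20^{11}$, which is the value reported for $D(22)$ in \cite{CKF18}.

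Congruences on a single Gram matrix cannot give \eqref{eq:new}. Altering one symmetric pair of entries of the optimal Gram matrix loses only a proportion $O(n^{-2})$ of its determinant, whereas \eqref{eq:new} asserts a loss of about $1/n$. We therefore use the row and column Gram matrices together. Identities linking them are established tools in the computer proofs \cite{Or05,BOOZ11}. Here they show that all deviations from the optimal pattern meet a bounded set of rows. A small coefficient matrix then describes the deviations on both sides, and integrality forces it to be empty or $2\times2$. The construction starts from the standard regular Hadamard matrix of square order \cite{GS70,Kh85}. Rescaling its constant blocks is a familiar switching operation \cite{Or08}; we superimpose two such operations whose interaction has rank two.

Section~\ref{sec:prelim} fixes notation and describes the two extremal forms. Sections~\ref{sec:defects} and~\ref{sec:structure} show that every matrix of sufficiently large determinant has one of these forms. Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:applications} derives the bounds and exact values. Section~\ref{sec:open} records what remains open.

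\section{Preliminaries}\label{sec:prelim}

\subsection{Parity classes and defects}
We write $I$, $J$ and $\one$ for an identity matrix, an all-ones matrix and an all-ones vector. The Euclidean and Frobenius norms are denoted by $\|\cdot\|$, and the operator norm by $\|\cdot\|_{\op}$.

Let $M$ be a $\pm1$ matrix of order $n\equiv2\pmod4$, with $n>2$, and put $N=n-2$. Partition the rows into two \emph{classes}, of sizes $n_1,n_2$, according to the parity of their number of negative entries. This partition is unchanged when rows or columns are negated. Inner products are $2$ modulo $4$ within a class and $0$ modulo $4$ between the classes. Let $\one_1,\one_2$ be the class indicators and put $P=\one_1\one_1^{\top}+\one_2\one_2^{\top}$. Then
\[
 G=MM^{\top}=NI+2T,\qquad T=P+2F,
\]
where the \emph{defect matrix} $F$ is symmetric, has integer entries and has zero diagonal. Primes denote the corresponding objects for columns, so that $G'=M^{\top}M=NI+2T'$ and $T'=P'+2F'$. Negating rows does not affect $F'$, and negating columns does not affect $F$. From $GM=MG'$ we obtain
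\begin{equation}\label{eq:link}
 TM=MT',\qquad MT'M^{\top}=NT+2T^2.
\end{equation}

\subsection{Two extremal forms}
\begin{definition}\label{def:types}
The matrix $M$ has \emph{type I} if all its classes are nonempty and its rows and columns can be negated so that $F=F'=0$. It has \emph{type II} if signed row and column permutations bring it to the form
\begin{equation}\label{eq:border}
 M=\begin{pmatrix}S&X\\Y^{\top}&R\end{pmatrix},
\end{equation}
where $S$ has order $N$ and, with $P_0=J_{N/2}\oplus J_{N/2}$,
\begin{gather*}
 S^{\top}X=SY=0,\qquad X^{\top}X=Y^{\top}Y=NI_2,\\
 SS^{\top}+XX^{\top}=S^{\top}S+YY^{\top}=NI+2P_0.
\end{gather*}
\end{definition}

Each form carries an arithmetic condition. For type I with equal classes, this is the classical condition for equality in \eqref{eq:EW}.

\begin{lemma}\label{lem:types}
If $M$ has type I, then $n-1$ is a sum of two squares. If $M$ has type II, then $n-2$ is a sum of two squares and $|\det M|=2N^{n/2}$.
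\end{lemma}

\begin{proof}
Recall that an integer is a sum of two squares if and only if its double is.

In type I, $M$ is nonsingular and $PM=MP'$. Hence $P$ and $P'$ have the same eigenvalues, and we may label the classes so that $n'_c=n_c$. The integer vector $M\one'_c$ is an eigenvector of $P$ for the eigenvalue $n_c$, and its squared norm is $(N+2n_c)n_c$. If $n_1=n_2$, then $M\one'_1=\alpha\one_1+\beta\one_2$ with $\alpha^2+\beta^2=2(n-1)$. Otherwise $M\one'_c=\alpha_c\one_c$ with $\alpha_c^2=N+2n_c$, and $\alpha_1^2+\alpha_2^2=4(n-1)$.

In type II, multiplying the Gram identities by $X$ and $Y$ gives $P_0X=P_0Y=0$. Thus $SS^{\top}$ has eigenvalues $2N$ and $0$, twice each, and $N$ with multiplicity $N-4$. In suitable orthonormal bases, $M$ is the direct sum of the nonsingular part of $S$ and the matrix
$\left(\begin{smallmatrix}0&\sqrt N I_2\\ \sqrt N I_2&R\end{smallmatrix}\right)$.
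Therefore
\[
 |\det M|=2N\cdot N^{(N-4)/2}\cdot N^2=2N^{n/2}.
\]
Expanding $SS^{\top}S$ in two ways gives $P_0S=SP_0$. So $S$ maps the indicator of the first half of the coordinates to a vector with constant integer values $\alpha,\beta$ on the two halves. Comparing norms gives $\alpha^2+\beta^2=2N$.
\end{proof}

\section{Defects of a matrix with large determinant}\label{sec:defects}

Until the statement of Theorem~\ref{thm:structure}, $M$ runs through a sequence of $\pm1$ matrices whose orders $n\equiv2\pmod4$ tend to infinity, and which satisfy
\begin{equation}\label{eq:hyp}
 |\det M|\ge\bigl(1-o(1/n)\bigr)\,2N^{n/2},
 \qquad\text{that is,}\qquad
 \log\frac{\det G}{4N^n}\ge-o(1/n).
\end{equation}
Statements refer to all sufficiently late terms. Implied constants do not depend on $n$ or on row and column indices. Since \eqref{eq:hyp} also holds for $M^{\top}$, every statement about rows has a counterpart for columns.

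The first step is a stability version of \eqref{eq:EW}. As in the classical proof, we separate the two diagonal blocks of $G$.

\begin{lemma}\label{lem:sparse}
Rows and columns can be negated so that
\begin{equation}\label{eq:sparse}
 n_c,\,n'_c=\frac n2+O(\sqrt n),\qquad \|F\|^2,\,\|F'\|^2=O(n).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_c$ and $T_c$ be the blocks of $G$ and $T$ on class $c$. Let $\mu_1\ge\mu_2\ge\cdots>-1$ be the eigenvalues of $2T_c/N$. Put $s=2n_c/N=\sum\mu_i$ and $\sigma=(\sum\mu_i^2)^{1/2}$. All entries of $T_c$ are odd, so $\sigma\ge s$. Write
\[
 \psi(x)=x-\log(1+x)=x^2g(x),\qquad g(x)=\int_0^1\frac{t\,dt}{1+tx}.
\]
For $-1<\mu\le\sigma$ the integral gives $g(\mu)-g(\sigma)\ge(\sigma-\mu)/(3(1+\sigma)^2)$. Define $\Delta_c=\log(1+s)-\log\det(G_c/N)$, with $\Delta_c=0$ for an empty class. Then
\begin{equation}\label{eq:Delta}
 \Delta_c=\psi(\sigma)-\psi(s)+\sum_i\mu_i^2\bigl(g(\mu_i)-g(\sigma)\bigr)
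 \ge\psi(\sigma)-\psi(s)+\frac{\sigma^2(\sigma-\mu_1)}{3(1+\sigma)^2}\ge0.
\end{equation}
Let $G_{12}$ be the block between the classes and put $W=G_1^{-1/2}G_{12}G_2^{-1/2}$. Taking a Schur complement gives
\[
 \det G=\det G_1\det G_2\det(I-WW^{\top})\le\det G_1\det G_2\,e^{-\|W\|^2}.
\]
Also
\begin{equation}\label{eq:product}
 \frac14\Bigl(1+\frac{2n_1}N\Bigr)\Bigl(1+\frac{2n_2}N\Bigr)
 =\Bigl(1+\frac1N\Bigr)^2-\frac{(n_1-n_2)^2}{4N^2}.
\end{equation}
Consequently
\[
 \log\frac{\det G}{4N^n}\le\frac3N-\frac{(n_1-n_2)^2}{4N^2}-\Delta_1-\Delta_2-\|W\|^2.
\]
By \eqref{eq:hyp}, each subtracted term is $O(1/n)$. This proves the estimate for $n_c$ and shows that $s\to1$.

Equation~\eqref{eq:Delta} now gives $\sigma-s=O(1/n)$ and $\sigma-\mu_1=O(1/n)$. The first estimate says that the sum of $t^2-1$ over the entries $t$ of $T_c$ is $O(n)$. The second gives $\sum_{i>1}\mu_i^2=O(1/n)$, so $\|T_c-zz^{\top}\|^2=O(n)$ for some real vector $z$. Negate rows so that $z$ has nonnegative entries. Then $T_c$ has only $O(n)$ negative entries. Since $(t-1)^2\le2(t^2-1)$ for every odd $t\ne-1$, we obtain $\|T_c-J\|^2=O(n)$. Finally, $\|G_c\|_{\op}\le N(1+\sigma)=O(n)$, so
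$\|G_{12}\|^2\le\|G_1\|_{\op}\|G_2\|_{\op}\|W\|^2=O(n)$.
Thus $\|F\|^2=O(n)$. The columns are treated independently in the same way.
\end{proof}

From now on we assume \eqref{eq:sparse}. It remains true after a bounded number of further row or column negations, and it implies $\|M\|_{\op}^2=\|G\|_{\op}=O(n)$. Put $d_i=\sum_lF_{il}^2$. Integrality gives $\sum_l|F_{il}|\le d_i$, and $\sum_id_i=O(n)$.

Let $r_i\in\Z^2$ list the sums of row $i$ of $M$ over the two column classes. The next estimate shows that a row with few defects has nearly the same sums as a typical row of its class.

\begin{lemma}\label{lem:sums}
There are vectors $\rho_1,\rho_2\in\R^2$ of norm $O(\sqrt n)$ such that $r_i=\rho_c+O(1+\sqrt{d_i})$ for every row $i$ in class $c$. In particular, $r_i=O(\sqrt n)$ for every $i$.
\end{lemma}

\begin{proof}
Apply $TM=MT'$ to a column class indicator $\one'_e$ and take entry $i$:
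\[
 \one_c^{\top}M\one'_e+2(FM\one'_e)_i=n'_e\,(r_i)_e+2(MF'\one'_e)_i.
\]
The first term is $O(n^{3/2})$ and depends only on $c$ and $e$. The second is $O(n\sqrt{d_i})$, because $\|M\one'_e\|=O(n)$. The last is at most $2\sum_{j,h}|F'_{jh}|=O(n)$ in absolute value. Divide by $n'_e$.
\end{proof}

We next measure how much determinant the defects consume. Rows with very many defects must be counted separately. Let $A$ be a set of rows of bounded size. For $a\in A$ put $f_a=(F_{ia})_{i\notin A}$. Class means and variances of this vector are taken over the rows outside $A$. Define
\begin{align*}
 \nu_a&=\text{the sum of the variances of $f_a$ on the two classes},\\
 \eta_a&=\text{the mean of $f_a(f_a+1)$ on the class of $a$}
        +\text{the mean of $f_a^2$ on the other class},
\end{align*}
where products are entrywise. Both quantities are nonnegative, since $f_a$ has integer entries.

\begin{lemma}\label{lem:budget}
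For every set $A$ of rows of bounded size,
\[
 \sum_{i,l\notin A}|F_{il}|+n\sum_{a\in A}(\nu_a+\eta_a)
 \le\frac n2+\frac4n\sum_{i\notin A}\Bigl(\sum_l|F_{il}|\Bigr)^2+o(n).
\]
\end{lemma}

\begin{proof}
Put $G_0=NI+2P$ and $Z=4G_0^{-1/2}FG_0^{-1/2}$. Then $Z$ is symmetric and $\|Z\|=O(n^{-1/2})$, so
\[
 \log\det G=\log\det G_0+\tr Z-\tfrac12\|Z\|^2+O(n^{-3/2}).
\]
We have
\[
 G_0^{-1}=\frac1N\Bigl(I-\sum_c\frac{2}{N+2n_c}\one_c\one_c^{\top}\Bigr),
 \qquad \frac{2}{N+2n_c}=\frac{1+O(n^{-1/2})}n.
\]
Using $\tr F=0$, $\one_c^{\top}F\one_e=O(n)$ and $\|F\one_c\|^2=O(n^2)$, we find
\begin{align*}
 \tr Z&=-\frac4{n^2}\sum_{i,l}P_{il}F_{il}+O(n^{-3/2}),\\
 \|Z\|^2&=\frac{16}{n^2}\Bigl(\|F\|^2-\frac2n\sum_c\|F\one_c\|^2\Bigr)+O(n^{-3/2}).
\end{align*}
By \eqref{eq:product}, $\log\det G_0\le\log(4N^n)+2/N$. Hence \eqref{eq:hyp} gives
\begin{equation}\label{eq:budget}
 \sum_{i,l}\bigl(2F_{il}^2+P_{il}F_{il}\bigr)-\frac4n\sum_i\sum_c(F\one_c)_i^2\le\frac n2+o(n).
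\end{equation}

Each term of the first sum is at least $|F_{il}|$. Use this when $i,l\notin A$, and discard the terms with $i,l\in A$. In the second sum, for $i\notin A$, use $\sum_c(F\one_c)_i^2\le(\sum_l|F_{il}|)^2$.

It remains to collect the terms belonging to each $a\in A$. Label the classes so that $a$ is in class $1$. Let $\alpha_c$ and $v_c$ be the mean and variance of $f_a$ on class $c$; these are $O(1)$. Every entry of $F$ is $O(\sqrt n)$, so $(F\one_c)_a=n\alpha_c/2+O(\sqrt n)$. Up to $O(\sqrt n)$, the contribution of $a$ to \eqref{eq:budget} is therefore
\[
 2n\sum_c(\alpha_c^2+v_c)+n\alpha_1-n\sum_c\alpha_c^2
 =n\bigl[(v_1+v_2)+(\alpha_1^2+v_1+\alpha_1)+(\alpha_2^2+v_2)\bigr].
\]
This equals $n(\nu_a+\eta_a)$.
\end{proof}

Call a set $A$ of rows a \emph{cover} if $F_{il}=0$ whenever $i,l\notin A$. The second identity in \eqref{eq:link} shows that a defect between two ordinary rows needs column defects of total absolute value about $n$. Lemma~\ref{lem:budget} allows only about $n/2$, which leads to the following conclusion.

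\begin{proposition}\label{prop:cover}
The matrices $F$ and $F'$ have covers of bounded size.
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$. In this proof the constants in $O(\cdot)$ do not depend on $\varepsilon$, while $o(\cdot)$ refers to fixed $\varepsilon$. Call a row \emph{light} if $d_i\le\varepsilon n$, and define light columns similarly. All but $O(1/\varepsilon)$ rows and columns are light.

Take light rows $i$ and $l$ in classes $c$ and $e$. Entry $(i,l)$ of the second identity in \eqref{eq:link} reads
\[
 r_i\cdot r_l+2(MF'M^{\top})_{il}
 =(N+2n_c)P_{il}+2NF_{il}+4(PF+FP)_{il}+8(F^2)_{il}.
\]
The last two terms are $O(d_i+d_l)=O(\varepsilon n)$. Lemma~\ref{lem:sums} gives $r_i\cdot r_l=\rho_c\cdot\rho_e+O(\sqrt\varepsilon\,n)+o(n)$. Thus
\begin{equation}\label{eq:entry}
 F_{il}=\frac1N(MF'M^{\top})_{il}+\gamma_{ce}+O(\sqrt\varepsilon)+o(1),
\end{equation}
where $\gamma_{ce}$ depends on $i,l$ only through their classes. Average this equation over the light rows of the two classes. The average of $F_{il}$ is $O(1/n)$. Since $\|MF'M^{\top}\|_{\op}=O(n^{3/2})$, the average of $(MF'M^{\top})_{il}$ is $O(\sqrt n)$. Hence $\gamma_{ce}=O(\sqrt\varepsilon)+o(1)$.

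Let $E$ be the set of columns that are not light. Lemma~\ref{lem:budget}, applied to columns, gives
\[
 \sum_{j,h\notin E}|F'_{jh}|\le\frac n2+4\varepsilon\|F'\|^2+o(n).
\]
Let $A$ consist of the rows that are not light and the rows $i$ with $\sum_{b\in E}|(MF')_{ib}|>\varepsilon n$. Since $\|MF'\|^2=O(n^2)$, the size of $A$ is bounded in terms of $\varepsilon$. Now
\begin{align*}
 (MF'M^{\top})_{il}={}&\sum_{j,h\notin E}M_{ij}F'_{jh}M_{lh}
 +\sum_{b\in E}\bigl(M_{ib}(MF')_{lb}+M_{lb}(MF')_{ib}\bigr)\\
 &-\sum_{j,h\in E}M_{ij}F'_{jh}M_{lh}.
\end{align*}
For $i,l\notin A$ the middle sum is at most $2\varepsilon n$ in absolute value. The last sum is at most $|E|\,\|F'\|=o(n)$. Equation~\eqref{eq:entry} therefore gives
\[
 |F_{il}|\le\tfrac12+O(\sqrt\varepsilon)+o(1)\qquad(i,l\notin A).
\]
For a sufficiently small fixed $\varepsilon$ the right side is less than one. These integer entries vanish, so $A$ is a cover. The argument for $F'$ is the same.
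\end{proof}

\section{Exact structure of the defects}\label{sec:structure}

\subsection{A common coefficient matrix}
Start with the row cover supplied by Proposition~\ref{prop:cover}. Among all ways of negating some of its rows and then choosing a subset that is still a cover, take one giving a smallest subset $A$. Choose a column cover $A'$ in the same way. Either set may be empty.

Place these rows and columns last, and write $M$ in the block form \eqref{eq:border}, with $R$ indexed by $A\times A'$. At this stage the blocks $S$ and $R$ need not be square. Let $\Phi$ have columns $f_a$ for $a\in A$, and let $\Phi'$ have columns $f'_b$ for $b\in A'$. A tilde on $X$, $Y$, $\Phi$ or $\Phi'$ means that each column has been \emph{centred}, by subtracting its mean on each class.

The next result expresses the row defects in terms of the exceptional columns, and the column defects in terms of the exceptional rows. The same coefficients occur on both sides.

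\begin{lemma}\label{lem:coeff}
The matrices $\widetilde X$ and $\widetilde Y$ have independent columns. There is a real $A\times A'$ matrix $B$, with rows $B_a$, such that
\begin{equation}\label{eq:coeff}
 \widetilde\Phi=\widetilde XB^{\top},\qquad \widetilde\Phi'=\widetilde YB.
\end{equation}
It satisfies
\begin{equation}\label{eq:cost}
 \nu_a=2\|B_a\|^2+o(1),\qquad 2\|B\|^2+\sum_{a\in A}\eta_a\le\frac12+o(1).
\end{equation}
Either $A$ and $A'$ are both empty, or both are nonempty and $B$ has no zero row or column.
\end{lemma}

\begin{proof}
The off-diagonal entries of $G'$ are $O(\sqrt n)$. By Lemma~\ref{lem:sums}, so are the class sums of each column of $M$. Hence $\widetilde X^{\top}\widetilde X=nI+O(\sqrt n)$, and likewise for $\widetilde Y$. This proves independence.

Write $TM=MT'$ as
\begin{equation}\label{eq:linkF}
 PM+2FM=MP'+2MF'.
\end{equation}
Restrict this equation to rows outside $A$ and columns outside $A'$, where $FM$ becomes $\Phi Y^{\top}$ and $MF'$ becomes $X\Phi'^{\top}$. Centring in the row index removes $PM$, and centring in the column index removes $MP'$. Thus $\widetilde\Phi\widetilde Y^{\top}=\widetilde X\widetilde\Phi'^{\top}$. Independence gives \eqref{eq:coeff} with $B=(\widetilde Y^{\top}\widetilde Y)^{-1}\widetilde Y^{\top}\widetilde\Phi'$.

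Column $a$ of $\widetilde\Phi$ has squared norm $(1+o(1))n\nu_a/2$, and also $(1+o(1))n\|B_a\|^2$. This gives the first estimate in \eqref{eq:cost}. Since $A$ is a cover,
\[
 \sum_{i\notin A}\Bigl(\sum_l|F_{il}|\Bigr)^2\le|A|\,\|F\|^2=O(n),
\]
so Lemma~\ref{lem:budget} gives the second.

Let $A_0$ be the set of $a\in A$ with $B_a=0$, so that $A_0=A$ when $A'$ is empty. For $a\in A_0$ the vector $f_a$ is constant on each class. Then $\eta_a$ is an integer, and \eqref{eq:cost} forces $\eta_a=0$. Thus $f_a$ is $0$ or $-1$ on the class of $a$, and zero on the other class. Negating row $a$ if necessary makes $f_a=0$, and \eqref{eq:coeff} remains valid with the same $B$. Do this for every $a\in A_0$.

Take $a\in A_0$ and a row $i\notin A$ in the same class. Rows $a$ and $i$ of $F$ are both supported in $A$. Subtract these two rows of \eqref{eq:linkF}, restrict to columns outside $A'$, and centre. By \eqref{eq:coeff} and the independence of the columns of $\widetilde Y$,
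\[
 F_{al}-F_{il}=\sum_{b\in A'}B_{lb}(M_{ab}-M_{ib})\qquad(l\in A).
\]
For $l\in A_0$ this gives $F_{al}=F_{il}=0$. Hence $A\setminus A_0$ is a cover, and minimality shows that $A_0$ is empty. The same argument applies to columns.
\end{proof}

\subsection{The size of the border}
Integrality gives a lower bound for $\|B\|^2$ that matches the upper bound in \eqref{eq:cost}. The equality case determines both the size of the border and its inner products with the remaining rows and columns.

\begin{proposition}\label{prop:two}
If the covers are nonempty, then $|A|=|A'|=2$ and there is a $\pm1$ matrix $\Sigma$ of order two such that
\begin{equation}\label{eq:cross}
 SY+XR^{\top}=X\Sigma^{\top},\qquad S^{\top}X+YR=Y\Sigma.
\end{equation}
The entrywise product of the two columns of $X$ is $1$ on one class and $-1$ on the other. The same holds for $Y$.
\end{proposition}

\begin{proof}
Put $p=|A|$, $p'=|A'|$ and $\varphi_a(i)=\sum_bB_{ab}X_{ib}$. By \eqref{eq:coeff}, $f_a-\varphi_a$ is constant on each class. Since $B_a\ne0$, the integer vector $f_a$ is nonconstant on some class. Two values of $\varphi_a$ therefore differ by at least one, so $\sum_b|B_{ab}|\ge1/2$. Similarly, $\sum_a|B_{ab}|\ge1/2$ for every $b$. The Cauchy--Schwarz inequality gives
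\[
 \|B_a\|^2\ge\frac1{4p'},\qquad
 \|B\|^2\ge\frac14\max\Bigl\{\frac p{p'},\frac{p'}p\Bigr\}.
\]
As $p$ and $p'$ are bounded, \eqref{eq:cost} forces $p=p'$, and for every $a$ it forces
\[
 \eta_a=o(1),\qquad \|B_a\|^2=\frac1{4p}+o(1).
\]
It follows that
\[
 \sum_b\Bigl(|B_{ab}|-\frac1{2p}\Bigr)^2\le\|B_a\|^2-\frac1{4p}=o(1).
\]
Thus $B=\Sigma/(2p)+o(1)$ for a $\pm1$ matrix $\Sigma$, and $|\varphi_a|\le1/2+o(1)$. By Lemma~\ref{lem:sums}, the mean of $\varphi_a$ on either class is $o(1)$.

Consider a class on which $f_a$ is nonconstant. The values of $\varphi_a$ there differ by integers. Hence there are exactly two of them, $1/2+o(1)$ and $-1/2+o(1)$, each occurring with frequency $1/2+o(1)$. The corresponding rows of $X$ are $\Sigma_a$ and $-\Sigma_a$. So $f_a$ takes two consecutive integer values with these frequencies. Since $\eta_a=o(1)$, this must be the class of $a$, and the values are $0$ and $-1$ respectively. On the other class $f_a$ is constant, and $\eta_a=o(1)$ makes it zero. Consequently $\nu_a=1/4+o(1)$. But \eqref{eq:cost} gives $\nu_a=1/(2p)+o(1)$, so $p=2$.

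On the other class $\varphi_a$ is constant and hence $o(1)$, so the integer $(X\Sigma^{\top})_{ia}$ is zero there. On the class of $a$ it equals $2+4f_a(i)$. In both cases it equals $G_{ia}$, which proves the first identity in \eqref{eq:cross}. The rows of $X$ are $\pm\Sigma_a$ on one class and orthogonal to $\Sigma_a$ on the other, which proves the assertion about products. Applying the same argument to columns, with the same $B$, gives the remaining statements.
\end{proof}

\subsection{Completeness of the two forms}
The identities \eqref{eq:cross} contain no error terms. A short calculation now identifies the matrix.

\begin{theorem}\label{thm:structure}
There are constants $\delta>0$ and $n_0$ with the following property. If $M$ is a $\pm1$ matrix of order $n\ge n_0$, with $n\equiv2\pmod4$ and
\[
 |\det M|\ge\Bigl(1-\frac\delta n\Bigr)\,2(n-2)^{n/2},
\]
then $M$ has type I or type II.
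\end{theorem}

\begin{proof}
Otherwise there is a sequence satisfying \eqref{eq:hyp} in which no matrix has either type. Apply the preceding results to it. If the covers are empty, then $F=F'=0$ and $M$ has type I.

Suppose that they are nonempty. By Proposition~\ref{prop:two}, $S$ has order $N$. Let $P_0$ and $P'_0$ be the restrictions of $P$ and $P'$ to the indices outside the covers. Then
\[
 SS^{\top}+XX^{\top}=NI+2P_0,\qquad S^{\top}S+YY^{\top}=NI+2P'_0.
\]
Put $\Lambda=\Sigma-R$. Equation~\eqref{eq:cross} gives $SY=X\Lambda^{\top}$ and $S^{\top}X=Y\Lambda$, so $S^{\top}SY=Y\Lambda\Lambda^{\top}$. Multiplying the second Gram identity by $Y$ gives
\[
 Y\bigl(\Lambda\Lambda^{\top}+Y^{\top}Y-NI_2\bigr)=2P'_0Y.
\]
Centring removes the right side. Since $\widetilde Y$ has independent columns, $\Lambda\Lambda^{\top}+Y^{\top}Y=NI_2$. The diagonal entries of $Y^{\top}Y$ already equal $N$. Therefore $\Lambda=0$ and $Y^{\top}Y=NI_2$. In particular, $SY=S^{\top}X=0$. The same calculation with the first Gram identity gives $X^{\top}X=NI_2$.

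By the last assertion of Proposition~\ref{prop:two}, orthogonality of the columns of $X$ and of $Y$ means that every class has $N/2$ members outside its cover. Thus $M$ has type II. Both cases contradict the choice of the sequence.
\end{proof}

\section{A construction at orders \texorpdfstring{$2k^2+2$}{2k2+2}}\label{sec:construction}

Write $\ii^2=-1$. A \emph{quaternary Hadamard matrix} of order $k$ is a matrix $H$ with entries in $\{\pm1,\pm\ii\}$ and $HH^*=kI$. Real Hadamard matrices are included. Paley's conference matrix $C$ of order $q+1$ gives one for every odd prime power $q$: take $C+I$ when $q\equiv3\pmod4$ and $C+\ii I$ when $q\equiv1\pmod4$ \cite{Pa33}.

Let $H$ have even order $k$. Define three matrices, with rows and columns indexed by $\{1,\ldots,k\}^2$, by
\begin{gather*}
 K_{(a,b),(c,d)}=\overline{H_{ab}}\,H_{ad}H_{cb}\,\overline{H_{cd}},\\
 (L_1)_{(a,b),(c,d)}=[\,a=c\le k/2\,],\qquad
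 (L_2)_{(a,b),(c,d)}=[\,b=d\,].
\end{gather*}
Here a bracket is one when its condition holds and zero otherwise. Let $w$ have entry $-\ii$ at $(a,b)$ when $a\le k/2$, and entry $1$ otherwise. Put $x=\overline w$. The vectors $w$ and $x$ are orthogonal and have norm $k$.

Adding either $(\ii-1)L_1$ or $-(\ii+1)L_2$ to $K$ gives another Hadamard matrix. Adding both changes exactly two singular values.

\begin{lemma}\label{lem:switch}
The matrix $Q=K+(\ii-1)L_1-(\ii+1)L_2$ is symmetric, has entries in $\{\pm1,\pm\ii\}$, and satisfies
\[
 QQ^*=k^2I+ww^*-xx^*.
\]
\end{lemma}

\begin{proof}
All three matrices are symmetric, and $K$ has entry $1$ wherever $a=c$ or $b=d$. An altered entry therefore becomes $\ii$, $-\ii$ or $-1$, according as it lies in the support of $L_1$ alone, of $L_2$ alone, or of both.

Orthogonality of the rows and columns of $H$ gives $KK^*=k^2I$ and
\[
 \sum_dK_{(a,b),(c,d)}=k\,[\,a=c\,],\qquad \sum_cK_{(a,b),(c,d)}=k\,[\,b=d\,].
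\]
Hence $KL_j=L_jK^*=L_j^2=kL_j$ for $j=1,2$. Moreover, $L_1L_2=\xi\one^{\top}$, where $\xi$ indicates the pairs with $a\le k/2$. The coefficients $\alpha_1=\ii-1$ and $\alpha_2=-\ii-1$ satisfy
\[
 \alpha_j+\overline{\alpha_j}+|\alpha_j|^2=0,\qquad \alpha_1\overline{\alpha_2}=-2\ii.
\]
Expanding the product gives $QQ^*=k^2I-2\ii\,\xi\one^{\top}+2\ii\,\one\xi^{\top}$. The last two terms agree entry by entry with $ww^*-xx^*$.
\end{proof}

One singular value of $Q$ is enlarged and one vanishes. Bordering by the null vectors restores the missing direction, and the usual passage from quaternary to real entries doubles the order.

\begin{proposition}\label{prop:construction}
If a quaternary Hadamard matrix of even order $k$ exists, then there is a $\pm1$ matrix $M$ of order $n=2k^2+2$ with $|\det M|=2(n-2)^{n/2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:switch}, the singular values of $Q$ are $\sqrt2\,k$ and $0$, once each, and $k$ with multiplicity $k^2-2$. Also $Q^*x=0$, and symmetry gives $Qw=0$. Put
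\[
 \widehat Q=\begin{pmatrix}Q&x\\w^*&1\end{pmatrix}.
\]
In suitable orthonormal bases this is the direct sum of $Q\colon w^{\perp}\to x^{\perp}$ and
$\left(\begin{smallmatrix}0&k\\k&1\end{smallmatrix}\right)$.
Thus $|\det\widehat Q|=\sqrt2\,k^{k^2+1}$. Write $(1+\ii)\widehat Q=U+\ii V$, where $U$ and $V$ are real. They are $\pm1$ matrices of order $k^2+1$, and
\[
 \det\begin{pmatrix}U&-V\\V&U\end{pmatrix}
 =|\det(U+\ii V)|^2=2^{k^2+1}\cdot2k^{2k^2+2}=2\,(2k^2)^{k^2+1}.\qedhere
\]
\end{proof}

\section{Applications to the maximal determinant problem}\label{sec:applications}

\subsection{Upper bounds}
The classification and the arithmetic conditions of Lemma~\ref{lem:types} give the refinement of \eqref{eq:EW}.

\begin{theorem}\label{thm:bound}
Let $\delta$ and $n_0$ be as in Theorem~\ref{thm:structure}. Suppose that $n\ge n_0$, that $n\equiv2\pmod4$, and that $n-1$ is not a sum of two squares. Then
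\[
 D(n)\le2(n-2)^{n/2}.
\]
A $\pm1$ matrix of order $n$ attains this bound in absolute value if and only if it has type II. If $n-2$ is not a sum of two squares either, then $D(n)<(1-\delta/n)\,2(n-2)^{n/2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:types} excludes type I. By Theorem~\ref{thm:structure}, every matrix with $|\det M|\ge(1-\delta/n)\,2(n-2)^{n/2}$ has type II. By Lemma~\ref{lem:types}, every matrix of type II has $|\det M|=2(n-2)^{n/2}$, and none exists unless $n-2$ is a sum of two squares.
\end{proof}

For $m\equiv1\pmod4$, Barba's bound \cite{Ba33} is $D(m)\le\sqrt{2m-1}\,(m-1)^{(m-1)/2}$. Doubling transfers the classification to these orders. We do not claim that the resulting bound is sharp.

\begin{corollary}\label{cor:barba}
If $m\equiv1\pmod4$ is sufficiently large and $2m-1$ is not a square, then
\[
 D(m)\le\sqrt{2m-2}\,(m-1)^{(m-1)/2}.
\]
\end{corollary}

\begin{proof}
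Suppose that a $\pm1$ matrix $U$ of order $m$ has $(\det U)^2>2(m-1)^m$. Then
$M=\left(\begin{smallmatrix}U&U\\U&-U\end{smallmatrix}\right)$
has $|\det M|=2^m(\det U)^2>2(2m-2)^m$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:types}, it has type I. Since $MM^{\top}=2UU^{\top}\oplus2UU^{\top}$, its row classes are its two halves. Hence $UU^{\top}=(m-1)I+J$ after row negations. Taking determinants shows that $2m-1$ is a square.
\end{proof}

\subsection{Exact values at infinitely many orders}
The upper bound meets the construction of Section~\ref{sec:construction} whenever both apply.

\begin{theorem}\label{thm:exact}
Let $k$ be a sufficiently large even order of a real or quaternary Hadamard matrix, and suppose that $2k^2+1$ is not a sum of two squares. Then
\[
 D(2k^2+2)=2\,(2k^2)^{k^2+1}.
\]
In particular, this formula holds in the following cases:
\begin{enumerate}
\item[\textup{(i)}] $k=2^j$, for all sufficiently large $j\not\equiv1\pmod3$;
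\item[\textup{(ii)}] $k=q+1$, for all sufficiently large primes $q\equiv4,7\pmod9$;
\item[\textup{(iii)}] $k=q+1$, for a set of primes $q$ of relative density one.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{thm:bound} and Proposition~\ref{prop:construction}. The matrices of Sylvester and Paley supply the orders $2^j$ and $q+1$. If $k\equiv\pm1,\pm4\pmod9$, then $3$ divides $2k^2+1$ exactly once, so this number is not a sum of two squares. This proves (i) and (ii).

For (iii), let $p>3$ be a prime with $p\equiv3\pmod8$. Then $-2$ is a square modulo $p$, so $2(t+1)^2+1$ has two simple roots modulo $p$, both nonzero. Among the $p(p-1)$ reduced residues modulo $p^2$, exactly $2(p-1)$ give a value divisible by $p$ but not by $p^2$. Such a value is not a sum of two squares. By the prime number theorem for arithmetic progressions, the primes $q$ for which $2(q+1)^2+1$ is a sum of two squares have upper relative density at most $\prod_p(1-2/p)$, for any finite set of these primes $p$. The product can be made arbitrarily small, since $\sum_{p\equiv3\,(8)}1/p$ diverges.
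\end{proof}

Part (iii) supplies $(1+o(1))\sqrt{2y}/\log y$ orders up to $y$. At each of them, the maximal determinant is exactly $(n-2)/(n-1)$ times the Ehlich--Wojtas bound.

\section{Conclusion and further applications}\label{sec:open}
For large $n\equiv2\pmod4$, only two forms of matrix can have determinant $2(n-2)^{n/2}$ or more. The first needs $n-1$ to be a sum of two squares, and the second needs $n-2$ to be one. This gives a sharp upper bound at the orders excluded by the classical arithmetic condition, and exact maximal determinants at infinitely many of them.

The construction is valid for every even Hadamard order $k$, but the upper bound is proved only beyond a threshold that we have not evaluated. For example, $k=4$ and $k=8$ give $D(34)\ge2^{86}$ and $D(130)\ge2^{456}$; optimality at these two orders is not asserted here. It would be of interest to prove \eqref{eq:new} without a threshold.

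We also do not know whether a type II matrix exists whenever $n\equiv2\pmod4$ and $n-2$ is a sum of two squares. Definition~\ref{def:types} gives an exact target for searches such as that of \cite{GS26}, now at orders where \eqref{eq:EW} cannot be attained. Orders for which neither $n-1$ nor $n-2$ is a sum of two squares would require a classification below the range of Theorem~\ref{thm:structure}. The sharp form of Corollary~\ref{cor:barba} and an analogue for $n\equiv3\pmod4$ are left open.

\end{document}
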